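\documentclass[aps,twocolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Dg}{\mathsf{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\BL}{\mathfrak{B}}
\newcommand{\Real}{\mathrm{Re}\,}

\begin{document}

\title{Stability and convergence of regularized spherical and axisymmetric evolution codes in numerical relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spherical and axisymmetric codes are often regularized by dividing each field component by the power of the radius with which it vanishes on the axis. This makes the equations manifestly regular, but leaves open whether their discretization is stable. We settle this question for the class of quasilinear first order systems with a smooth symmetrizer, which includes standard formulations of the Einstein equations. We use ordinary centered differences of order $2N$, a staggered grid with parity conditions, and Kreiss--Oliger dissipation of order $2q$. If $q\le N$, any positive amount of dissipation makes the scheme stable, and the nonlinear solution converges with order $2q-1$ uniformly up to the axis. No summation by parts operators are needed. Both conditions are sharp for this class. Without dissipation the scheme diverges for the wave equation. With $q>N$, which includes the customary choice $q=N+1$, it diverges for a Maxwell field, however strong the dissipation.
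\end{abstract}

\maketitle

\section{Introduction}

Many problems in numerical relativity, from critical collapse to head-on collisions, have spherical or axial symmetry. Adapted coordinates make them much cheaper to simulate. They also introduce negative powers of the radius into the equations, and these are a well known source of numerical instabilities.

One remedy is to build the behavior of smooth tensors near the axis into the variables~\cite{BP,AG,RS}. Following Rinne and Stewart~\cite{RS}, Ruiz, Alcubierre and N\'u\~nez~\cite{RAN} formulated such a procedure for both symmetries and for arbitrary formulations. They showed that the resulting equations are manifestly regular, and presented well behaved simulations with centered differences on a staggered grid. Other approaches include the Cartoon method~\cite{Cartoon} and the reference metric method with partially implicit time stepping~\cite{MC,BMCM}. In these works the evidence for stability is numerical.

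Regular equations need not have stable discretizations. Frauendiener~\cite{Fr} found spurious growing modes in several natural schemes for the axisymmetric wave equation, and argued that strong dissipation is needed to remove them. Stability proofs for finite differences have therefore relied on special operators that satisfy summation by parts~\cite{CN,GMG,PODP,RGK}. Gundlach, Mart\'{\i}n-Garc\'{\i}a and Garfinkle~\cite{GMG} gave such operators of orders two and four for the radial wave equation. Vretinaris and Schnetter~\cite{VS} have recently generalized the construction, with explicit operators up to order six. These energy estimates concern linear equations. A convergent discontinuous Galerkin method for the Einstein--scalar equations in one radial dimension is given in~\cite{DR}. We know of no published convergence proof for a finite difference scheme that covers general nonlinear strongly hyperbolic systems up to the axis.

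Here we prove that regularization, applied to every variable, makes special operators unnecessary. The result holds at every order of accuracy, for every first order formulation with a smooth symmetrizer, and for arbitrarily weak dissipation, provided the order of the dissipation does not exceed that of the differences. We also show that this proviso cannot be dropped. The reason for stability is simple. The regularized equations divide only odd functions by the radius. On a staggered grid this is an integration in frequency that starts at the grid frequency. Short waves can thus drive long ones, but not conversely, and no feedback loop can form at the axis.

Several of our tools are classical. The balance between accuracy and dissipation goes back to Kreiss and Parlett~\cite{Kreiss,Parlett}. We localize in the manner of the limit operator method~\cite{RRS}, and pass to nonlinear equations in the manner of Strang~\cite{Strang}. Operators that raise and lower the degree of a regularized variable are familiar from spectral methods~\cite{Vasil}.

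Section~\ref{sec:evol} introduces the evolution equations, and Sec.~\ref{sec:reg} the regularized scheme and the two theorems. Sections~\ref{sec:short} and~\ref{sec:long} prove stability and convergence. The examples of divergence are in Sec.~\ref{sec:ex}, and we close with Sec.~\ref{sec:disc}. Two technical lemmas are proved in the Appendix.

\section{Evolution equations}
\label{sec:evol}

\subsection{General hyperbolic system}

Write the points of space as $(x,z)\in\mathbb R^d\times\mathbb R^n$, with $\rho=|x|$. Axial symmetry is the case $(d,n)=(2,1)$. Spherical symmetry is $(d,n)=(3,0)$, where all references to $z$ are dropped and ``axis'' means the origin. Latin indices run over the three Cartesian directions, and $\mu$ over the components of $x$.

The Cartesian components of the fields form a vector $u$ in a Euclidean space $V$, on which $SO(d)$ acts orthogonally. We consider a solution, for $0\le t\le T$, of
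\begin{equation}
\partial_tu=A^i(t,x,z,u)\,\partial_iu+\mathcal F(t,x,z,u),
\label{pde}
\end{equation}
under the following hypotheses.

(H1) $A^i$ and $\mathcal F$ are smooth and covariant under $SO(d)$. The solution is equivariant: $u(t,\Omega x,z)=\Omega u(t,x,z)$ for all rotations $\Omega$.

(H2) $u$ is bounded with all its derivatives, and so are $A^i$ and $\mathcal F$ on a uniform neighborhood of its range. Moreover $\nabla u\in C([0,T];H^m)$ for all $m$, and $u(t)-u_\infty\in L^6$ for a constant $u_\infty$.

(H3) Along the solution there is a uniformly positive symmetric matrix $W(t,x,z,k)$, homogeneous of degree zero in $k$, such that $WA^ik_i$ is symmetric. All its derivatives are bounded on $|k|=1$.

Hypothesis (H2) allows the usual $1/r$ fall-off. Hypothesis (H3) is strong hyperbolicity with a smooth symmetrizer, and implies that $A^ik_i$ has real eigenvalues.

\subsection{The Einstein equations}

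Symmetric hyperbolic formulations, such as the first order generalized harmonic system~\cite{LSKOR}, satisfy (H3). So does the system of Nagy, Ortiz and Reula~\cite{NOR} in the form used in~\cite{RAN}, with a prescribed shift and a Bona--Mass\'o lapse with $f(\alpha)>0$. In the notation of~\cite{RAN}, which we keep only in this subsection, its principal part is
\begin{align}
\partial_0F_i&\simeq-\alpha f\partial_iK, \qquad
\partial_0\Delta_i\simeq-\alpha\partial_iK,\nonumber\\
\partial_0D_{ijk}&\simeq-\alpha\partial_iK_{jk},\\
\partial_0K_{ij}&\simeq-\alpha\partial_l\big[{D^l}_{ij}+\delta^l_{(i}(F_{j)}-\Delta_{j)})\big].\nonumber
\end{align}
For a unit covector $\hat k$ put $\Lambda_{ij}=\hat k^lD_{lij}+\hat k_{(i}(F_{j)}-\Delta_{j)})$, with trace $\Lambda$. Let $\tilde K_{ij}=K_{ij}-\hat k_i\hat k_jK$, and define $\tilde\Lambda_{ij}$ likewise. Keeping only the derivative $\partial$ along $\hat k$, we find
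\begin{align*}
\partial_0\tilde K_{ij}&\simeq-\alpha\partial\tilde\Lambda_{ij},&
\partial_0\tilde\Lambda_{ij}&\simeq-\alpha\partial\tilde K_{ij},\\
\partial_0K&\simeq-\alpha\partial\Lambda,&
\partial_0\Lambda&\simeq-\alpha f\partial K .
\end{align*}
The quantities $\alpha$, $g_{ij}$, $F_i-\hat k_i\Lambda$, $\Delta_i-\hat k_i\Lambda/f$ and $D_{ijl}-\hat k_i(\tilde\Lambda_{jl}+\hat k_j\hat k_l\Lambda/f)$ satisfy $\partial_0(\cdot)\simeq0$. The sum of their squares and of $|\tilde K|^2+|\tilde\Lambda|^2+fK^2+\Lambda^2$ is a smooth symmetrizer.

\section{Regularity in spherical and axial symmetry}
\label{sec:reg}

\subsection{Parity conditions and local flatness}

An equivariant map from the unit sphere of $\mathbb R^d$ to $V$ is determined by its value at $\omega=(1,0,\dots)$. This value lies in the subspace $V_0$ fixed by the stabilizer of $\omega$. The Laplacian of the sphere preserves the space of such maps, so this space has an orthonormal basis of spherical harmonics. Extend them to homogeneous harmonic polynomials $P_A(x)$, of degrees $\ell_A\le L$. By equivariance the $P_A$ are orthonormal at each point of the unit sphere.

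The smooth equivariant fields are exactly
\begin{equation}
u=\sum_A\varphi^A(\rho,z)P_A(x),
\label{regvar}
\end{equation}
with $\varphi^A$ smooth and even in $\rho$. Indeed, $u\cdot P_A$ equals its own spherical mean, to which Taylor terms of $u$ of degree below $\ell_A$ do not contribute. Hence $\varphi^A=u\cdot P_A/\rho^{2\ell_A}$ is smooth and even. The converse is Whitney's theorem on even functions~\cite{Wh}.

We call the $\varphi^A$ the regularized variables. For an axisymmetric metric they are, up to constant factors, the variables of~\cite{RAN}: $H,B$ with $\ell=0$, $C,C_2$ with $\ell=1$, and $J,C_1$ with $\ell=2$. For a spherical metric they are the trace and $J$. In contrast to~\cite{RAN}, we treat all the other fields in the same way, so that no odd variable is evolved.

\subsection{Regularization algorithm}

With $S:=\rho^{-1}\partial_\rho$ we have
\begin{equation}
\partial_\mu(\varphi P_A)=x_\mu(S\varphi)P_A+\varphi\,\partial_\mu P_A .
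\label{grad}
\end{equation}
The fields $x_\mu A^\mu P_A$, $A^\mu\partial_\mu P_A$, $A^zP_A$ and $\mathcal F$ are smooth and equivariant when the $\varphi^B$ are regarded as parameters. Expanding them as in \eqref{regvar} turns \eqref{pde} into
\begin{equation}
\partial_t\varphi=\mathcal A\,S\varphi+\mathcal Z\,\partial_z\varphi+\mathcal C,
\end{equation}
where $\mathcal A,\mathcal Z,\mathcal C$ are smooth in $(t,\rho,z,\varphi)$ and even in $\rho$.

We take the grid $\rho\in h(\mathbb Z+\frac12)$, $z\in h\mathbb Z^n$, with ghost points filled by evenness. Let $D$ be the standard centered difference of order $2N$, and let $Q$ be the Kreiss--Oliger operator~\cite{GKO}
\begin{equation}
Q=\frac{\epsilon}{h}\big[(-h^2D_+D_-)_\rho^q+(-h^2D_+D_-)_z^q\big].
\end{equation}
The scheme, with time kept continuous, is
\begin{equation}
\partial_t\varphi=\mathcal A\,\frac{D_\rho\varphi}{\rho}+\mathcal Z\,D_z\varphi+\mathcal C-Q\varphi .
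\label{scheme}
\end{equation}

In terms of the frequencies $(\xi,\zeta)$ in grid units, $hD_\rho$ has symbol $ia(\xi)$, and $hQ$ has symbol
\[
\gamma=\epsilon\big[(2\sin\tfrac\xi2)^{2q}+(2\sin\tfrac\zeta2)^{2q}\big].
\]
The even trigonometric polynomial $1-a'$ has degree $N$ and mean $1$, and vanishes to order $2N$ at zero. Therefore
\begin{equation}
a'(\xi)=1-c_N\sin^{2N}(\xi/2),\qquad c_N>0 .
\label{aprime}
\end{equation}
Thus $a$ is strictly concave on $[0,\pi]$ and vanishes at both ends.

Through \eqref{regvar}, a grid function is an equivariant field on the union of the orbits of the grid points. Let $R$ denote restriction to this set. Define $\partial^h_\mu$ by replacing $S$ with $\rho^{-1}D_\rho$ in \eqref{grad}, and put $\partial_z^h=D_z$. Then \eqref{scheme} reads
\begin{equation}
\partial_tu_h=A^i(u_h)\partial^h_iu_h+\mathcal F(u_h)-Qu_h .
\label{schemecov}
\end{equation}
The operators $\partial^h$, $Q$ and $\partial_\rho^2$ also act on smooth equivariant fields, always through the regularized variables. The first two commute with $R$. The linearized operators are
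\begin{equation}
\Lin=A^i\partial_i+B,\qquad \Lin_h=A^i\partial_i^h+B-Q,
\end{equation}
where $A^i$ and $B=\partial_uA^i\,\partial_iu+\partial_u\mathcal F$ are evaluated on the exact solution.

\subsection{Norms and main results}

Let $\|v\|_s$ be the norm of $H^s(\mathbb R^3)$, defined with $\Lambda=(1-\Delta)^{1/2}$. For a grid field $g$ put
\begin{align}
|g|_h^2&=h^{1+n}\sum_{\rho>0,\,z}\rho^{d-1}|g|^2,\\
\|g\|_{s,h}&=\inf\{\|v\|_s:\ v\text{ equivariant},\ Rv=g\}.
\end{align}
The second norm inherits the product and composition estimates of $H^s$ for $s\ge2$. The norm of $\varphi P_A$ in $H^s$ is a fixed multiple of the $H^s$ norm of $\varphi$ as a radial function on $\mathbb R^{d_A}\times\mathbb R^n$, where $d_A=d+2\ell_A$ (see the Appendix). So for $s>L+3/2$ the norm $\|g\|_{s,h}$ bounds the maximum of every regularized variable, uniformly in $h$.

\begin{theorem}
\label{thm1}
Assume (H1)--(H3), $1\le q\le N$ and $\epsilon>0$. There is an $s_0$, independent of $\epsilon$, such that for each integer $s\ge s_0$ the following hold for $0\le t\le T$ and all small $h$, with $C$ independent of $h$.

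(a) Every solution of $\partial_te=\Lin_he+f$ satisfies
\begin{equation}
\|e(t)\|_{s,h}\le C\Big(\|e(0)\|_{s,h}+\int_0^t\|f\|_{s,h}\,dt'\Big).
\label{stab}
\end{equation}

(b) The solution of \eqref{schemecov} with data $Ru(0)$ exists on $[0,T]$, and $\|u_h-Ru\|_{s,h}\le Ch^{2q-1}$. In particular, all regularized variables converge with order $2q-1$ in the maximum norm over the whole grid.
\end{theorem}

\begin{theorem}
\label{thm2}
Let $N\ge1$ and $T>0$. In each of the following cases there are a symmetric hyperbolic system with constant coefficients and equivariant data in $H^\infty$ for which $\sup_{t\le T}|u_h(t)|_h$ is unbounded as $h\to0$:

(a) $\epsilon=0$, in either symmetry;

(b) any $\epsilon>0$ and any $q>N$, in axial symmetry.
\end{theorem}

We need two lemmas, proved in the Appendix. Let $\BL_\kappa$ be the space of equivariant $L^2$ fields whose Fourier transform is supported in $|k|\le\kappa/h$. Always $h\le1$ and $\kappa\le7$. Put
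\[
Q_*=(-\partial_\rho^2)^q+(-\partial_z^2)^q,\quad Q_0=(-\Delta_x)^q+(-\partial_z^2)^q .
\]

\begin{lemma}
\label{lem:band}
The operators $\partial_\rho^2$, $\partial^h$ and $Q$ preserve $\BL_\kappa$. For $v\in\BL_\kappa$ and integers $r\ge0$,
\begin{align}
\|\partial_\rho^2v\|_r&\le3\|\Delta_xv\|_r,\label{b1}\\
\|(Q_*-Q_0)v\|_r&\le \frac{C_1}{r+1}\|v\|_{r+2q},\label{b2}\\
\|(\partial^h-\partial)v\|_r&\le Ch^{2N}\|\nabla v\|_{r+2N},\label{b3}\\
\|(Q-\epsilon h^{2q-1}Q_*)v\|_r&\le C\epsilon h^{2q+1}\|\nabla v\|_{r+2q+1}.\label{b4}
\end{align}
The constants do not depend on $h$ or $\kappa$, and $C_1$ does not depend on $r$.
\end{lemma}

\begin{lemma}
\label{lem:samp}
Let $s\ge2$.

(a) $C^{-1}|g|_h\le\|g\|_{s,h}\le Ch^{-s}|g|_h$.

(b) For each $\delta>0$, every $g$ splits as $Rv+g'$ with $v\in\BL_\delta$ and $\|v\|_s+h^{-s}|g'|_h\le C_\delta\|g\|_{s,h}$.

(c) $\|\partial^hg\|_{s,h}+\|Qg\|_{s,h}\le Ch^{-1}\|g\|_{s,h}$, and likewise in the norm $|\cdot|_h$.

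(d) Let $\chi(\xi,\zeta)$ be smooth, even in each variable, and supported in the ball of radius $\kappa<\pi$. There is a map $\Pi_\chi$ from grid fields to $\BL_\kappa$, with $\|\Pi_\chi g\|_r\le C_rh^{-r}|g|_h$ for $r\ge0$, such that $R\Pi_\chi$ multiplies the discrete Fourier transform of each $\varphi^A$ by $\chi$. If $\chi=1$ on a ball of radius $\kappa'>0$, then $\Pi_\chi R=1$ on $\BL_{\kappa'}$ and $\|\Pi_\chi g\|_s\le C\|g\|_{s,h}$.
\end{lemma}

\section{Short wavelengths}
\label{sec:short}

In this section $\epsilon>0$ and $0<\delta\le1/2$ are arbitrary, and no relation between $q$ and $N$ is needed. We show that the part of the solution with frequencies above $\delta/h$ is damped on a time scale of order $h$.

\subsection{Frozen coefficients on the axis}

Put $y=\rho/h$ and $\Dg=hD$, and absorb a factor $h^{\ell_A}$ in $\varphi^A$. Collect the variables of degree $\ell$ in a block $\varphi_\ell$. Freeze $A^i$ at a point of the axis, where it is an invariant tensor.

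The polynomial $x_\mu P_A$ is a harmonic of degree $\ell_A+1$ plus $\rho^2$ times one of degree $\ell_A-1$. The polynomial $\partial_\mu P_A$ is a harmonic of degree $\ell_A-1$. So block $\ell$ of $hA^i\partial_i^h\varphi$ is
\begin{equation}
A^+\frac{\Dg_y\varphi_{\ell-1}}{y}+(A^-y\Dg_y+A^0)\varphi_{\ell+1}+Z\Dg_z\varphi_\ell ,
\label{frozen}
\end{equation}
with constant matrices. Here $\hat A:=A^++A^-$ and $Z$ are the matrices of $A^1$ and $A^z$ on the invariant subspace $V_0$. Hence all their real combinations have real eigenvalues. Let $\G_0$ be the operator \eqref{frozen} minus a Fourier multiplier with a smooth even symbol $\tilde\gamma(\xi,\zeta)\ge0$.

Fix $\zeta$, put $b=a(\zeta)$, and let $f_\ell(\xi)=\sum_y\varphi_\ell e^{-iy\xi}$ on $[0,\pi]$. If the norm $|\cdot|_h$ is finite then $f_\ell\in H^\ell$. Multiplication by $y$ becomes $i\,d/d\xi$. The transform of an even function on the staggered grid vanishes at $\xi=\pi$, since $\cos\pi y=0$. Consequently
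\begin{equation}
y\Dg_y\varphi\mapsto-(af)',\qquad y^{-1}\Dg_y\varphi\mapsto-I(af),
\end{equation}
where $Ig(\xi):=\int_\xi^\pi g$. The equation $(\lambda-\G_0)\varphi=0$ becomes
\begin{multline}
(\lambda+\tilde\gamma-ibZ)f_\ell+A^+I(af_{\ell-1})\\
+A^-(af_{\ell+1})'-A^0f_{\ell+1}=0 .
\label{four}
\end{multline}

\begin{lemma}
\label{lem:volt}
Suppose that the matrix $M(\xi)=\lambda+\tilde\gamma-i(a\hat A+bZ)$ is invertible on $[\xi_0,\pi]$. Let $f$ solve \eqref{four} on $(\xi_0,\pi)$, with $f_0\in L^2$ and $f_\ell\in H^1$ for $\ell\ge1$. Then $f=0$ on that interval.
\end{lemma}

\begin{proof}
For a smooth function $c$, integration by parts gives $Ic=cI+Ic'I$. By induction,
\[
I^kc=\Big[c+\sum_{j=1}^k\binom kj I^jc^{(j)}\Big]I^k .
\]
Since $a(\pi)=0$, we also have $I(af_{\ell+1})'=-af_{\ell+1}$. Apply $i^{-\ell}I^{L-\ell}$ to \eqref{four}, and set $w_\ell=i^{-\ell}I^{L-\ell}f_\ell$. The result is
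\[
M(\xi)w(\xi)=\int_\xi^\pi \mathcal V(\xi,\xi')\,w(\xi')\,d\xi',
\]
with a bounded kernel $\mathcal V$. Gronwall's inequality gives $w=0$, and $I$ is injective.
\end{proof}

The matrix $M$ is the von Neumann symbol of the Cartesian scheme. Thus the axis creates no eigenvalues outside the Cartesian spectrum, whatever the formulation.

\subsection{Variable coefficients}

Choose a cutoff $\chi_0\ge0$ with $\chi_0(0)=1$, supported in the ball of radius $\delta/2$. As a device in the proof we damp the long waves as well, by setting
\begin{equation}
\G(t)=h\Lin_h(t)-R\Pi_{\chi_0},\qquad\tilde\gamma=\gamma+\chi_0 .
\end{equation}
Then $2c_*:=\min\tilde\gamma>0$. Let $\mathcal U(t,t')$ be the propagator of $h\partial_te=\G(t)e$.

\begin{lemma}
\label{lem:decay}
There are $c,C>0$ such that, for small $h$, the norm of $\mathcal U(t,t')$ with respect to $|\cdot|_h$ is at most $Ce^{-c(t-t')/h}$.
\end{lemma}

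\begin{proof}
In the variables $U^A=y^{(d_A-1)/2}\varphi^A$, $y>0$, the norm is a multiple of the plain $\ell^2$ norm, and
\begin{equation}
\G=\hat A\Dg_y+Z\Dg_z-\tilde\gamma+\mathcal K+O(h).
\label{split}
\end{equation}
Now $\hat A$ and $Z$ are the matrices of $A^1$ and $A^z$ on $V_0$ at the point $(\rho\omega,z)$, and the Cartesian stencils are truncated to $y>0$. The operator $\mathcal K$ collects the terms with $\partial_\mu P_A$, the commutators with the weights, and the ghost points. Its matrix elements are bounded by $y^{-1}$ times a rapidly decreasing function of the distance between the two grid points. In particular $\G$ is bounded uniformly in $h$, and is Lipschitz in $t$.

We first prove that
\begin{equation}
\|U\|\le C\|(\lambda-\G(t))U\|\quad\text{for }\Real\lambda\ge-c_* .
\label{lower}
\end{equation}
Only bounded $\lambda$ need be considered. The frozen coefficients range over a set with compact closure, and the property of having real eigenvalues passes to the closure. So the symbols $M$ have uniformly bounded inverses. By Parseval's identity, \eqref{lower} holds for the Cartesian operators with frozen coefficients on the full lattice.

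It also holds uniformly for the operators $\G_0$. Otherwise, by compactness, there would be values of $\zeta$, $\lambda$ and the coefficients, and unit vectors $U_j$, with $(\lambda-\G_0)U_j\to0$. Every weak limit of $U_j$ vanishes by Lemma~\ref{lem:volt}. For fixed $\zeta$ the operator $\mathcal K$ is compact, and so is the part of the Cartesian operator that maps $y>0$ to $y<0$. Hence $U_j$, extended by zero, would violate the Cartesian estimate.

Now take a partition $\sum\theta_j^2=1$ with bounded overlap, supports of diameter $O(m)$ in grid units, and gradients $O(1/m)$. If the support of $\theta_j$ comes within distance $m$ of the axis, then $\G$ acts on $\theta_jU$ as one of the operators $\G_0$, up to an error $O(hm)$. Otherwise it acts as a frozen Cartesian operator, up to an error $O(hm+1/m)$. Also $\sum\|[\theta_j,\G]U\|^2\le Cm^{-2}\|U\|^2$. Summing the local estimates gives
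\[
\|U\|^2\le C\|(\lambda-\G)U\|^2+C(m^{-2}+h^2m^2)\|U\|^2 .
\]
Choosing $m$ large and then $h$ small proves \eqref{lower}.

The half plane in \eqref{lower} is connected and contains resolvent points, so it lies in the resolvent set. The Cauchy integral for the exponential then gives $\|e^{\tau\G(t)}\|\le Ce^{-c_*\tau}$. Fix $\tau_0$ so that this is at most $1/4$. Over a time $h\tau_0$ the propagator differs from the frozen one by $O(h)$, so its norm is at most $1/2$. Iteration proves the lemma.
\end{proof}

Next we remove the artificial damping. Convolve $A^i$ and $B$ with a radial kernel whose Fourier transform equals $1$ for $|k|\le h^{-1/2}/2$ and vanishes for $|k|\ge h^{-1/2}$. This preserves covariance, and changes the coefficients and all their derivatives by $O(h^\infty)$. By Lemma~\ref{lem:band}, the resulting operator $\tilde\Lin_h$ satisfies
\begin{equation}
\tilde\Lin_h\BL_\kappa\subset\BL_{\kappa+\sqrt h}.
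\label{spread}
\end{equation}
The subspace $R\BL_\delta$ is closed by Lemma~\ref{lem:samp}(d). For a solution of $\partial_te=\Lin_he+f$, let $\eta(t)$ be the distance in $|\cdot|_h$ from $e(t)$ to this subspace. Write $\mathcal D$ for the bracket on the right of \eqref{stab}, and $E=\sup_{t'\le t}\|e(t')\|_{s,h}$.

\begin{lemma}
\label{lem:high}
For every $s\ge2$,
\begin{equation}
\eta(t)+\frac1h\int_0^t\eta\,dt'\le Ch^s(\mathcal D+hE).
\label{eta}
\end{equation}
\end{lemma}

\begin{proof}
We claim that for $v\in\BL_{\delta/2}$ the distance from $\mathcal U(t,t')Rv$ to $R\BL_\delta$ is $O(h^\infty)\|v\|_0$. For $t-t'\ge h^{3/4}$ this follows from Lemma~\ref{lem:decay}. For shorter times replace $\Lin_h$ by $\tilde\Lin_h$, which changes the propagator by $O(h^\infty)$, and expand the propagator in its Dyson series. By \eqref{spread}, the terms of order $j\le\delta h^{-1/2}/2$ lie in $R\BL_\delta$. The other terms are bounded by $(Ch^{-1/4})^j/j!$, and their sum is $O(h^\infty)$.

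For a general $g$, Lemma~\ref{lem:samp}(b) with $\delta/2$ and Lemma~\ref{lem:decay} now give
\[
\mathrm{dist}(\mathcal U(t,t')g,R\BL_\delta)\le Ch^s\big(e^{-c(t-t')/h}+h\big)\|g\|_{s,h}.
\]
Apply this to the terms with $e(0)$ and $f$ in
\[
e(t)=\mathcal U(t,0)e(0)+\int_0^t\mathcal U(t,t')\big(f+h^{-1}R\Pi_{\chi_0}e\big)dt' .
\]
The remaining term contributes $O(h^\infty)E$ to $\eta$, by the claim. Integrating in time gives \eqref{eta}.
\end{proof}

\section{Long wavelengths and convergence}
\label{sec:long}

\subsection{Energy estimate}

Hypothesis (H3) provides a self-adjoint pseudodifferential operator $\mathsf W(t)$ of order zero with principal symbol $W$. It is uniformly positive on $L^2$, and $\partial_t\mathsf W$ and $\mathsf W\Lin+\Lin^*\mathsf W$ are bounded on $L^2$~\cite{Taylor}. G{\aa}rding's inequality and boundedness on $H^q$ give
\begin{align*}
\Real\langle\mathsf Ww,Q_0w\rangle&\ge c_0\|w\|_q^2-C\|w\|_0^2,\\
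\|\mathsf Ww\|_q&\le C_2\|w\|_q .
\end{align*}
The constants $c_0>0$ and $C_2$ have nothing to do with $s$.

Write $\Lin_h=\Lin-\epsilon h^{2q-1}Q_0+\mathcal E$. For $v\in\BL_{3\delta}$ and $h\le\delta$ we have $\|v\|_{r+1}\le(4\delta/h)\|v\|_r$. So \eqref{b2}--\eqref{b4} yield
\begin{equation}
\|\mathcal Ev\|_{s-q}\le h^{2q-1}\Big[\frac{C_1\epsilon}{s-q+1}+C_{s,\epsilon}\,\delta\Big]\|v\|_{s+q}.
\label{Ebound}
\end{equation}
This is the only place where $q\le N$ is essential. The term \eqref{b3} contributes a factor $\delta^{2N+1-2q}$, whose exponent must be positive.

Choose $s_0\ge L+q+2$ so that $C_1C_2/(s_0-q+1)\le c_0/2$. Given $s\ge s_0$, choose $\delta\le1/2$ so that $C_2C_{s,\epsilon}\delta\le\epsilon c_0/2$. Suppose that $v(t)\in\BL_{3\delta}$ solves $\partial_tv=\Lin_hv+r$. The term $\mathcal E$ is then absorbed by the dissipation, and
\[
\frac d{dt}\langle\mathsf W\Lambda^sv,\Lambda^sv\rangle\le C\|v\|_s\big(\|v\|_s+\|r\|_s\big).
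\]
Therefore
\begin{equation}
\|v(t)\|_s\le C\Big(\|v(0)\|_s+\int_0^t\|r\|_s\,dt'\Big).
\label{low}
\end{equation}

\subsection{Proof of stability}

Let $\Pi=\Pi_\chi$, where $\chi=1$ on the ball of radius $2\delta$ and is supported in that of radius $3\delta$. Then $v=\Pi e$ solves $\partial_tv=\Lin_hv+r$ with
\[
r=\Pi f+(\Pi\Lin_h-\Lin_h\Pi)e .
\]
Split $e=Rw+e'$ with $w\in\BL_\delta$ and $|e'|_h=\eta$. Then $\|w\|_0=\|\Pi Rw\|_0\le C|e|_h$. On $Rw$ the commutator equals $(\Pi R-1)\Lin_hw$. By \eqref{spread} this would vanish with $\tilde\Lin_h$ in place of $\Lin_h$, so its $H^s$ norm is $O(h^\infty)|e|_h$. On $e'$ each of the two terms is at most $Ch^{-s-1}\eta$ in $H^s$, by Lemmas~\ref{lem:band} and~\ref{lem:samp}. Thus
\[
\|r\|_s\le C\big(\|f\|_{s,h}+h^{-s-1}\eta+hE\big).
\]
Equations \eqref{eta} and \eqref{low} give $\|v(t)\|_s\le C(\mathcal D+hE)$. Finally $e=Rv+(1-R\Pi)e'$, so
\[
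\|e\|_{s,h}\le\|v\|_s+Ch^{-s}\eta\le C(\mathcal D+hE).
\]
For small $h$ this implies $E\le C\mathcal D$, which is Theorem~\ref{thm1}(a).

\subsection{Proof of convergence}

We begin with consistency. Split an equivariant $w\in H^\infty$ at the frequency $1/h$. Lemma~\ref{lem:band} applies to the lower part. The upper part has $H^s$ norm at most $Ch^{m+1}\|\nabla w\|_{s+m}$ for every $m$, and is handled by Lemma~\ref{lem:samp}(c). The resulting bounds involve only $\nabla w$. By (H2), radial cutoffs of $u-u_\infty$ have gradients that converge to $\nabla u$ in every $H^m$. Passing to the limit, we get
\begin{align}
\|\partial^hRu-R\partial u\|_{s,h}&\le Ch^{2N},\nonumber\\
\|QRu-\epsilon h^{2q-1}RQ_*u\|_{s,h}&\le Ch^{2q+1},
\label{cons}
\end{align}
and $Q_*u\in C([0,T];H^m)$ for all $m$, by \eqref{b1}.

The error $e=u_h-Ru$ solves $\partial_te=\Lin_he+\mathcal T+\mathcal N(e)$, where
\[
\mathcal T=A^i(u)(\partial_i^hRu-R\partial_iu)-QRu .
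\]
The term $\mathcal N(e)$ is the sum of
\[
[A^i(u+e)-A^i(u)]\,(\partial_i^he+\partial_i^hRu-R\partial_iu)
\]
and the quadratic Taylor remainder in $e$ of $A^i(u+e)\partial_iu+\mathcal F(u+e)$. In the norm $\|\cdot\|_{s,h}$, and for small $e$, we therefore have $\|\mathcal T\|\le Ch^{2q-1}$ and
\begin{equation}
\|\mathcal N(e)\|\le C\|e\|\big(\|\partial^he\|+\|e\|+h^{2N}\big).
\label{nonlin}
\end{equation}
For fixed $h$ this is an ordinary differential equation in a Banach space, so its solution exists as long as it stays small.

Let $q\ge2$. While $\|e\|\le h$, Lemma~\ref{lem:samp}(c) gives $\|\mathcal N\|\le C\|e\|$. Then \eqref{stab} and Gronwall's inequality give $\|e\|\le Ch^{2q-1}$. This is less than $h/2$ for small $h$, so the bound persists up to time $T$.

For $q=1$, let $u_1\in C([0,T];H^\infty)$ solve $\partial_tu_1=\Lin u_1-\epsilon Q_*u$ with zero data, and write $e=hRu_1+e_1$. While $\|e_1\|\le h$, equations \eqref{cons} and \eqref{nonlin} give $\|\partial_te_1-\Lin_he_1\|\le C(h^2+\|e_1\|)$. The same argument then yields $\|e_1\|\le Ch^2$. This completes the proof of Theorem~\ref{thm1}.

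\section{Examples}
\label{sec:ex}

We now prove Theorem~\ref{thm2}. For constant coefficients and $\mathcal F=0$, the scheme is $\partial_\tau\varphi=\G_0\varphi$, with $\tau=t/h$ and $\tilde\gamma=\gamma$. The operator $\G_0$ does not depend on $h$.

Suppose that, along $h=2^{-j}$, the numerical solution stays bounded on $[0,T]$ for every equivariant datum $v\in H^\infty$. By the Banach--Steinhaus theorem it is bounded by $C\|v\|_m$ for some $m\ge2$. Lemma~\ref{lem:samp}(a) then gives $\|e^{\tau\G_0}\|\le C(1+\tau)^m$. Hence, for each $\zeta$,
\begin{equation}
\|(\lambda-\G_0)^{-1}\|\le C(\Real\lambda)^{-m-1},\quad0<\Real\lambda\le1 .
\label{poly}
\end{equation}

We contradict \eqref{poly} as follows. In both examples the equations \eqref{four} with $\ell\ge1$, once differentiated, express the lower blocks in terms of $f_L$. The system then becomes an ordinary differential equation for $Y=(f_1,\dots,f_L)$. On the intervals used, its coefficients and their derivatives are bounded by powers of $1/\Real\lambda$. So $|Y|$ changes by at most a factor $2$ over a length $(\Real\lambda)^K$, for a suitable $K$.

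Suppose that a solution has $|Y(\xi_0)|\ge X|Y(\xi_1)|$, with $0<\xi_0<\xi_1<\pi$. Cut $f_L$ off to zero over an interval of that length to the right of $\xi_1$, and recompute the lower blocks. The result solves \eqref{four} on $(\xi_0,\pi)$, except for a source in the equation with $\ell=0$. This source is supported in the cutoff interval. Its $H^1$ norm, which bounds its grid norm, is at most $|Y(\xi_1)|$ times a power of $1/\Real\lambda$. By Lemma~\ref{lem:volt}, the resolvent applied to this source agrees with the cut-off solution on $(\xi_0,\pi)$. Therefore
\begin{equation}
\|(\lambda-\G_0)^{-1}\|\ge cX(\Real\lambda)^{K'}
\label{reslow}
\end{equation}
for a fixed $K'$. It suffices to make $X$ grow faster than every power of $1/\Real\lambda$.

\subsection{The wave equation without dissipation}

Take $\partial_tp=\partial_i\psi^i$, $\partial_t\psi_i=\partial_ip$, with $\epsilon=0$ and $\zeta=0$. The variables $p=\varphi_0$ and $\psi_\mu=\varphi_1x_\mu$ decouple from the rest, and \eqref{four} reads
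\[
\lambda f_0=-(af_1)'+d\,f_1,\qquad\lambda f_1=-I(af_0).
\]
Hence
\begin{equation}
f_1'=\frac{a\,(d-a')}{\lambda^2+a^2}\,f_1 .
\end{equation}
Let $a$ take its maximum $a_*$ at $\xi_*$, and fix $\xi_0<\xi_*<\xi_1$ in $(0,\pi)$. For small $\kappa>0$ choose $\lambda^2=-a_*^2-\kappa+i\kappa$, with $\Real\lambda\sim\kappa/(2a_*)$. Put $w=a_*^2-a^2$, so that $0\le w\le C(\xi-\xi_*)^2$. Then
\[
\Real\frac1{\lambda^2+a^2}=-\frac{w+\kappa}{(w+\kappa)^2+\kappa^2}\le-\frac1{2(w+\kappa)} .
\]
By \eqref{aprime}, $a(d-a')$ has a positive lower bound on $[\xi_0,\xi_1]$. Integration gives $X=\exp(c\kappa^{-1/2})$, and \eqref{reslow} contradicts \eqref{poly}. This proves Theorem~\ref{thm2}(a).

By Lemma~\ref{lem:volt} this scheme has no growing eigenmode, so a search for such modes would miss the instability.

\subsection{A Maxwell field with $q>N$}

In axial symmetry, let $\partial_\pm=\partial_1\pm i\partial_2$. Consider complex fields $u_\ell=\varphi_\ell\,(x_1+ix_2)^\ell$, $\ell=0,1,2$, with
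\begin{align}
\partial_tu_0&=\partial_-u_1+\partial_zu_0,\nonumber\\
\partial_tu_1&=\partial_+u_0+\partial_-u_2,\\
\partial_tu_2&=\partial_+u_1-\partial_zu_2 .\nonumber
\end{align}
The coefficient matrices are Hermitian, and the system is covariant if a rotation by $\theta$ multiplies $u_\ell$ by $e^{i\ell\theta}$. Up to a rescaling of $x$, these are Maxwell's evolution equations for a field of azimuthal number one.

With $\nu=\lambda+\gamma$ and $\nu_\pm=\nu\pm ib$, equations \eqref{four} are
\begin{align}
\nu_-f_0&=-(af_1)'+2f_1,\nonumber\\
\nu f_1+(af_2)'-4f_2&=-I(af_0),\\
\nu_+f_2&=-I(af_1).\nonumber
\end{align}
The last one gives $f_2'=(af_1-\nu'f_2)/\nu_+$. The left side of the second then equals
\[
\Big(\nu+\frac{a^2}{\nu_+}\Big)f_1+\Big(a'-4-\frac{a\nu'}{\nu_+}\Big)f_2 .
\]
Differentiate the second equation and eliminate $f_0$ with the first. This gives a system $Y'=\mathsf MY$ for $Y=(f_1,f_2)$, with
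\begin{align*}
\mathrm{tr}\,\mathsf M&=\frac1\Theta\Big[\frac{a(2-a')}{\nu_-}+\frac{a(4-3a')}{\nu_+}
-\nu'\Big(1-\frac{2a^2}{\nu_+^2}\Big)\Big]-\frac{\nu'}{\nu_+},\\
\Theta&=\nu\Big(1+\frac{2a^2}{\nu^2+b^2}\Big).
\end{align*}

For small $\kappa$ take $\zeta=\kappa$, $\lambda=(1+i)\kappa^{2q}$ and $\kappa\le\xi\le3\kappa$. Then $a$ and $b$ are of order $\kappa$, $|\nu|$ is of order $\kappa^{2q}$, and $\nu'=O(\kappa^{2q-1})$. Since $1/\nu_\mp=\pm i/b+O(\kappa^{2q-2})$, we obtain
\begin{equation}
\mathrm{tr}\,\mathsf M=-\frac{2i\,ab\,(1-a')}{\nu\,(b^2+2a^2)}+O(\kappa^{-1}).
\end{equation}
Now $\Real(-i/\nu)=-\kappa^{2q}/|\nu|^2$, and $1-a'$ is positive and of order $\kappa^{2N}$ by \eqref{aprime}. Hence
\[
\int_\kappa^{2\kappa}\Real\mathrm{tr}\,\mathsf M\,d\xi\le-c\,\kappa^{2N+1-2q}+C\le-\frac c\kappa+C,
\]
where the last step uses $q\ge N+1$. By Liouville's formula, the determinant of the propagator from $2\kappa$ down to $\kappa$ has modulus at least $e^{c/\kappa-C}$. So some solution grows by a factor $X=e^{(c/\kappa-C)/2}$. As $\Real\lambda=\kappa^{2q}$, \eqref{reslow} again contradicts \eqref{poly}. This proves Theorem~\ref{thm2}(b).

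\section{Discussion}
\label{sec:disc}

We have shown that the manifest regularity obtained in~\cite{RS,RAN} has a precise numerical consequence. When every variable is regularized and the axis is staggered, the discrete operator at the axis is triangular in frequency. Ordinary centered differences with any positive dissipation then converge, up to the axis, for all systems satisfying (H1)--(H3), provided $q\le N$. Within the family \eqref{scheme}, the conditions $\epsilon>0$ and $q\le N$ are also necessary for a guarantee that covers all such systems in both symmetries.

The condition $q\le N$ is easy to meet. Dissipation of order $2q$ already needs $q$ ghost points, and the centered derivative of order $2q$ fits in the same stencil. Using it in place of the customary derivative of order $2q-2$ also raises the order of accuracy by one.

Some questions remain open. The combination $N=1$, $q=2$ described in~\cite{RAN} lies outside Theorem~\ref{thm1}. Theorem~\ref{thm2} rules out a general result for it, but does not say that the particular systems evolved there are unstable. We have kept time continuous, and have not treated outer boundaries or formulations of second order in space. Finally, our constants depend on $\epsilon$ and cannot stay bounded as $\epsilon\to0$, so the theorem does not tell how much dissipation is best at a given resolution.

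\appendix

\section{Band-limited fields and sampling}

Let $\Phi^A(\sigma,k_z)$, with $\sigma=|k_x|^2$, be the unitary Fourier transform of $\varphi^A$ as a radial function on $\mathbb R^{d_A}\times\mathbb R^n$. By Bochner's relation (\cite{SW}, Chap.~IV), the transform of $\varphi^AP_A$ is $(-i)^{\ell_A}\Phi^AP_A(k_x)$. Thus, up to a fixed factor,
\[
\|v\|_r^2=\sum_A\int\beta^r\sigma^{d_A/2-1}|\Phi^A|^2\,d\sigma\,dk_z,
\]
where $\beta=1+\sigma+k_z^2$. On the regularized variables $\Delta_x$ acts as $\partial_\rho^2+(d_A-1)S$.

\begin{proof}[Proof of Lemma~\ref{lem:band}]
Transforming the identity $\partial_\mu\varphi=x_\mu S\varphi$ in $\mathbb R^{d_A}$ shows that $S\varphi$ has the transform
\begin{equation}
G(\sigma)=-\frac12\int_\sigma^\infty\Phi\,d\sigma' .
\end{equation}
So $S$ and $\partial_\rho^2$ preserve band limits.

We use the following Hardy inequality. If $w,p\ge0$ and $(pw)'\ge mw$ with $m>0$, then integration by parts and the Cauchy--Schwarz inequality give
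\begin{equation}
\int w|G|^2\le\frac4{m^2}\int wp^2|G'|^2=\frac1{m^2}\int wp^2|\Phi|^2 .
\label{hardy}
\end{equation}
Take $w=\beta^r\sigma^{d_A/2-1}$. The choice $p=\sigma$, $m=d_A/2$ gives $\|S\varphi\|_r\le(2/d_A)\|\Delta_x\varphi\|_r$, and hence \eqref{b1}. The choice $p=\beta$, $m=r+1$ gives $\|S\varphi\|_r\le\|\varphi\|_{r+2}/(r+1)$. Then \eqref{b2} follows from
\[
\partial_\rho^{2q}-\Delta_x^q=-(d_A-1)\sum_{j=0}^{q-1}\partial_\rho^{2j}\,S\,\Delta_x^{q-1-j}.
\]

The transform of $x_\mu(S\varphi)P_A$ is a constant of modulus one times $k_\mu\Phi P_A+G\,\partial_\mu P_A$. The second term occurs only if $\ell_A\ge1$. In that case apply \eqref{hardy} with $w=\beta^r\sigma^{d_A/2-2}$, $p=\sigma$ and $m=d_A/2-1\ge1$. This gives
\begin{equation}
\|x_\mu(S\varphi)P_A\|_r\le C\|\nabla(\varphi P_A)\|_r .
\label{xS}
\end{equation}

On band-limited functions, difference operators equal their Taylor series. By \eqref{b1}, $h^2\partial_\rho^2$ is bounded on $\BL_7$ in each $H^r$, uniformly in $h$. We have
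\[
\rho^{-1}D_\rho-S=S\,(h^2\partial_\rho^2)^NE_1(h^2\partial_\rho^2),
\]
with $E_1$ entire. Likewise, the radial part of $Q-\epsilon h^{2q-1}Q_*$ is $\epsilon h^{-1}(h^2\partial_\rho^2)^{q+1}E_2(h^2\partial_\rho^2)$, with $E_2$ entire. The parts along $z$ are ordinary Fourier multipliers. Together with \eqref{b1} and \eqref{xS}, this gives \eqref{b3}, \eqref{b4} and the invariance of $\BL_\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:samp}]
The modulus of an equivariant field is constant on orbits. Applying Sobolev's inequality on balls of radius comparable to $h$ and summing gives
\begin{equation}
|Rv|_h\le C(\|v\|_0+h^s\|v\|_s).
\label{samp}
\end{equation}
This proves the first inequality in (a). It also proves (b), on splitting a nearly optimal extension of $g$ at the frequency $\delta/h$.

For a smooth $\chi$ of compact support, even in each variable, let $K$ be its inverse Fourier transform. Define $\Pi_\chi$ on each regularized variable by
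\[
\Pi_\chi\varphi(\rho,z)=\sum_{\rho',z'}K\Big(\frac{\rho-\rho'}h,\frac{z-z'}h\Big)\varphi(\rho',z'),
\]
where $\rho'$ takes both signs. Since $K$ decreases rapidly, Schur's test with the weight $(h+|\rho|)^{d_A-1}$ gives $\|\Pi_\chi g\|_0\le C|g|_h$.

An even function $\varphi(\rho,z)$ has the same band limit on $\mathbb R^{1+n}$ as its radial extension has on $\mathbb R^{d_A+n}$. In one direction this follows by restriction to a subspace. In the other it follows because $\cos(k|x|)$ has Fourier support in the ball of radius $|k|$, which is finite propagation speed for the wave equation. Hence $\Pi_\chi$ maps into $\BL_\kappa$, and $\|\Pi_\chi g\|_r\le C_rh^{-r}|g|_h$.

By Poisson summation, $R\Pi_\chi$ is the multiplier given by the $2\pi$-periodization of $\chi$, and $\Pi_\chi R=1$ on $\BL_{\kappa'}$ under the conditions in (d). Choosing $\chi$ with periodization $1$, supported in the ball of radius $7$, gives the second inequality in (a). The last estimate in (d) follows by applying $\Pi_\chi$ to the splitting in (b).

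Finally, (c) holds in $|\cdot|_h$ because $\rho\ge h/2$ and the weights at neighboring points are comparable. It holds in $\|\cdot\|_{s,h}$ by (b), using Lemma~\ref{lem:band} for $v$ and (a) for $g'$.
\end{proof}

\end{document}
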